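\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Msp}{\mathfrak M^+}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Weighted inequalities for iterated quasilinear operators of arbitrary depth, with an application to Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We give an explicit two-sided estimate of the weighted $L^p-L^r$ norm of a superposition of any number of positive quasilinear integral operators on the semiaxis. The weights and exponents are arbitrary, and Oinarov's condition on the kernels is replaced by a much weaker rank condition. For linear operators with continuous kernels, this condition is also necessary for the estimate to hold with all weights. The result is applied to iterates of the maximal operator in Lorentz $\Gamma$-spaces.

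\section{Introduction}

Throughout, $\Rp:=(0,\infty)$ and $\Msp$ is the cone of measurable functions $\Rp\to[0,\infty]$. A weight is any element of $\Msp$, and a kernel is a Borel function $k:\Rp^2\to[0,\infty)$. For $f,v\in\Msp$ we write
$$
\|f\|_{L^p_v}:=\Big(\int_0^\infty f^pv\Big)^{\frac1p}\quad(0<p<\infty),\qquad \|f\|_{L^\infty_v}:=\esssup_{x>0}v(x)f(x).
$$
Kernels $k_1,\dots,k_n$ and exponents $q_1,\dots,q_n\in(0,\infty]$ generate the operators
$$
K_jf(x):=\Big(\int_0^\infty k_j(x,y)f(y)^{q_j}dy\Big)^{\frac1{q_j}},\qquad T_n:=K_nK_{n-1}\cdots K_1,
$$
where $K_jf(x):=\esssup_y k_j(x,y)f(y)$ if $q_j=\infty$. Intermediate weights and limits of integration are included in the kernels. We study the best constant $C_T$ in
\begin{equation}\label{main}
\|Tf\|_{L^r_u}\le C_T\|f\|_{L^p_v},\quad f\in\Msp,
\end{equation}
for $T=T_n$ and for a wider class of quasilinear operators.

The usual hypothesis in this problem is Oinarov's condition: $k(x,y)=0$ for $x<y$ and
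\begin{equation}\label{O}
k(x,y)\approx k(x,t)+k(t,y),\quad x\ge t\ge y.
\end{equation}
Under \eqref{O}, the linear case $n=q_1=1$ was solved for $r\ge1$ in \cite{BK}, \cite{O1}, \cite{St}. For $r<1$ a discrete criterion is due to Lai \cite{Lai} and an explicit integral one to K\v repela \cite{Kr}. Oinarov's larger classes $\mathcal O_m^\pm$ were treated in \cite{O2} for $1<p\le r$ and in \cite{OTK} for $1<r<p$.

Prokhorov and Stepanov \cite{PS} characterized \eqref{main} for eight operators with $n=2$, $q_1=1$ and one Oinarov kernel. Their answer is expressed through auxiliary inequalities, norms of local operators and functions defined implicitly by $u$. For further work on iterated operators with kernels see \cite{P}, \cite{SS1}, \cite{SS2}, \cite{SS3}, \cite{KO}, \cite{KT}. For two Hardy or Copson operators without kernels, explicit integral criteria are found in \cite{KP}, \cite{GMPTU}, \cite{GU}.

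We allow every $n$, and we assume only that each kernel satisfies, for some $N\in\mathbb N$ and $D\ge1$,
\begin{equation}\label{R}
\prod_{i=0}^Nk(x_i,y_i)\le D\max_{\pi\ne\mathrm{id}}\prod_{i=0}^Nk(x_i,y_{\pi(i)})
\quad\text{if }\max_i y_i<\min_i x_i\text{ or }\max_i x_i<\min_i y_i.
\end{equation}
Here $\pi$ runs over the permutations of $\{0,\dots,N\}$. This is a quantitative form of the requirement that the off-diagonal blocks of $\log k$ have tropical rank at most $N$ in the sense of \cite{DSS}. Oinarov's kernels satisfy \eqref{R} with $N=2$, and those of $\mathcal O_m^\pm$ with $N=m+1$. No monotonicity is involved: another example is $|b(x)-b(y)|^\gamma\chi_{\{y<x\}}$ with $\gamma>0$ and an arbitrary Borel function $b$ (Remark \ref{examples}).

All our criteria are built from one functional. Fix $0<p<\infty$. For $0<r\le\infty$, $\frac1s:=(\frac1r-\frac1p)_+$ and a function $\Phi(t,x)\ge0$ put
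\begin{equation}\label{A}
A_r(\Phi;u):=\begin{cases}
\displaystyle\sup_{t>0}\|\chi_{(0,t)}\Phi(t,\cdot)\|_{L^r_u}+\sup_{t>0}\|\chi_{(t,\infty)}\Phi(t,\cdot)\|_{L^r_u},&p\le r,\\[3mm]
\displaystyle\bigg(\int_0^\infty u(x)\sup_{t>0}\Phi(t,x)^r\Big|\int_t^x\Phi(t,z)^ru(z)dz\Big|^{\frac sp}dx\bigg)^{\frac1s},&r<p.
\end{cases}
\end{equation}
We prove that $C_{T_n}$ is equivalent to the result of $n$ successive applications of \eqref{A} to a single explicit integral (Theorem \ref{iter}). The formula contains only integrals and suprema of the data, and the weights need no non-degeneracy assumptions. We know of no earlier criterion valid for arbitrary $n$ and arbitrary exponents, even without kernels. Already for $n=1$ the result appears to be new for general kernels satisfying \eqref{R}, and for the classes $\mathcal O^\pm_m$ with general $m$ when $r<1$.

The proof divides the semiaxis dyadically according to the mass of $f^pv$, an idea of Christ and Kiselev \cite{CK}. Their summation over the scales needs $p<r$. We add the mass of $(Tf)^ru$ to the measure and use \eqref{R} to sum over the scales for all $p$ and $r$. Sums over disjoint intervals serve as an intermediate quantity, as in \cite{Lai}. A supremum under the integral sign, as in \eqref{A}, already occurs in \cite{Kr}, \cite{KP}.

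Section \ref{class} introduces a class of operators that is closed under superposition. The main theorem is proved for this class in Section \ref{crit} and specialized to $T_n$ in Section \ref{Tn}. Section \ref{sharp} shows that, among continuous kernels, \eqref{R} describes exactly those for which our estimate holds. Section \ref{Lor} deals with the maximal operator.

The relation $F\lesssim G$ means $F\le cG$, where $c$ depends only on the exponents, on $n$ and on the constants $N,D$ in the hypotheses. We write $F\approx G$ if $F\lesssim G\lesssim F$. Also $0\cdot\infty:=0$, $1/0:=\infty$, $\sup\varnothing:=0$, and $p'$ is the exponent conjugate to $p\ge1$.

\section{The classes $\cR_N$ and $\cQ_N$}\label{class}

Let $X,Y$ be arbitrary sets. A function $G:X\times Y\to[0,\infty]$ belongs to $\cR_N$ if, for some $D\ge1$,
\begin{equation}\label{RN}
\prod_{i=0}^NG(x_i,y_i)\le D\max_{\pi\ne\mathrm{id}}\prod_{i=0}^NG(x_i,y_{\pi(i)})\quad\text{for all }x_i\in X,\ y_i\in Y.
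\end{equation}
A functional $\rho:\Msp\to[0,\infty]$ is {\it admissible} if
\begin{gather*}
\rho(\lambda f)=\lambda\rho(f)\quad(0\le\lambda<\infty),\qquad \rho(f+g)\le D(\rho(f)+\rho(g)),\\
f\le g\text{ a.e.}\ \Rightarrow\ \rho(f)\le\rho(g),\qquad f_m\uparrow f\ \Rightarrow\ \rho(f_m)\uparrow\rho(f).
\end{gather*}
The last (Fatou) property extends the homogeneity to $\lambda=\infty$.

An operator $T:\Msp\to\Msp$ belongs to $\cQ_N$ if the following two conditions hold with one constant $D$.
\begin{itemize}
\item For every $x$ the functional $f\mapsto Tf(x)$ is admissible.
\item For every $t>0$ the function $(x,f)\mapsto Tf(x)$ is in $\cR_N$ on each of the sets
$$
(t,\infty)\times\{f:f=0\text{ off }(0,t)\},\qquad(0,t)\times\{f:f=0\text{ off }(t,\infty)\}.
$$
\end{itemize}
In the next two lemmas the new constants depend only on the old ones and on the exponents. For the analogous rank inequalities in tropical algebra see \cite{AGG}.

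\begin{lem}\label{calc}
{\rm(a)} The class $\cR_N$ is preserved by interchanging the two variables, by a substitution in either variable, by extension by zero to a larger product set, by passing to an equivalent function, and by the map $G\mapsto a(x)b(y)G(x,y)^\gamma$, where $a,b\ge0$, $\gamma>0$.

{\rm(b)} Every product $a(x)b(y)$ is in $\cR_1$. If $G_1\in\cR_{N_1}$ and $G_2\in\cR_{N_2}$, then $G_1+G_2\in\cR_{N_1+N_2}$.

{\rm(c)} If $G\in\cR_N$ and $\{Y_z\}$ is a family of subsets of $Y$, then $(x,z)\mapsto\sup_{y\in Y_z}G(x,y)$ is in $\cR_N$.

{\rm(d)} Let $G\in\cR_N$, $G(\cdot,y)\in\Msp$ for all $y$, and let $\{\rho_z\}$ be admissible functionals with a common constant. Then $(z,y)\mapsto\rho_z(G(\cdot,y))$ is in $\cR_N$.
\end{lem}

\begin{proof}
Part (a) and the first claim of (b) are immediate. Part (c) follows by taking suprema in \eqref{RN}.

Let $G=G_1+G_2$. Among $N_1+N_2+1$ pairs $(x_i,y_i)$, either $N_1+1$ satisfy $G\le2G_1$ or $N_2+1$ satisfy $G\le 2G_2$. Apply \eqref{RN} for $G_1$, respectively $G_2$, to these pairs, and let the permutation fix the other indices. This proves (b).

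For (d) put $g_i:=G(\cdot,y_i)$. Then $\prod_ig_i(x_i)\le D\sum_{\pi\ne\mathrm{id}}\prod_ig_{\pi(i)}(x_i)$ for all $x_0,\dots,x_N$. Apply $\rho_{z_0}$ in the variable $x_0$, then $\rho_{z_1}$ in $x_1$, and so on. Every term is a product of functions of one variable, so we obtain $\prod_i\rho_{z_i}(g_i)\lesssim\sum_{\pi\ne\mathrm{id}}\prod_i\rho_{z_i}(g_{\pi(i)})$.
\end{proof}

\begin{lem}\label{comp}
If $k$ satisfies \eqref{R} and $0<q\le\infty$, then the operator $Kf(x):=\|f\|_{L^q_{k(x,\cdot)}}$ is in $\cQ_N$. If $T\in\cQ_{N_1}$ and $S\in\cQ_{N_2}$, then $ST\in\cQ_{N_1+N_2}$.
\end{lem}

\begin{proof}
Admissibility is clear in both cases. For $K$, use Lemma \ref{calc}(a),(d) in the variable $y$, with $\rho_f(h)=\int hf^q$, or $\rho_f(h)=\esssup hf$ if $q=\infty$. For $ST$, let $x>t$ and $f=0$ off $(0,t)$. Then
$$
STf(x)\approx S(\chi_{(0,t)}Tf)(x)+S(\chi_{(t,\infty)}Tf)(x).
$$
The first term is in $\cR_{N_2}$ by Lemma \ref{calc}(a), the second is in $\cR_{N_1}$ by (d), and (b) applies. The case $x<t$ is symmetric.
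\end{proof}

Two estimates for the diagonal of a matrix in $\cR_N$ will give, respectively, the necessity and the sufficiency in the main theorem.

\begin{lem}\label{trace}
Let $0<r<\infty$ and $u,g_1,g_2,\ldots\in\Msp$. If $(x,m)\mapsto g_m(x)$ is in $\cR_N$, then
$$
\|\sup_mg_m\|_{L^r_u}\lesssim\sup_m\|g_m\|_{L^r_u}.
$$
\end{lem}

\begin{proof}
We may assume that the family is finite and that the right-hand side equals $1$. Split $\Rp$ into measurable sets $X_l$ such that $g_l=\max_mg_m$ on $X_l$, and put $G_{lm}:=\int_{X_l}g_m^ru$. The square matrix $G$ is in $\cR_N$ by Lemma \ref{calc}(a),(d). We have to bound $\tau:=\tr G$.

The column sums of $G$, and hence of all its powers, are at most $1$. Since $G_{lm}\le G_{ll}$,
$$
\tr G^j=\sum_{l,m}G_{lm}(G^{j-1})_{ml}\le\sum_lG_{ll}=\tau,\qquad j\ge1.
$$
Now sum the inequality $\prod_iG_{m_im_i}\lesssim\sum_{\pi\ne\mathrm{id}}\prod_iG_{m_im_{\pi(i)}}$ over all $m_0,\dots,m_N$. A permutation $\pi\ne\mathrm{id}$ has at most $N$ cycles, fixed points included. Therefore
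$$
\tau^{N+1}\lesssim\sum_{\pi\ne\mathrm{id}}\ \prod_{c\text{ a cycle of }\pi}\tr G^{|c|}\lesssim\max(1,\tau)^N,
$$
so $\tau\lesssim1$.
\end{proof}

\begin{lem}\label{diag}
Let $\alpha,\gamma>0$, $\delta\ge0$ and $(G_{jl})_{j,l\ge0}\in\cR_N$. Suppose that $G_{jl}\le1$ for all $j,l$ and $G_{jl}\le\delta2^{-\alpha(l-j)}$ for $l\ge j$. Then $\sum_jG_{jj}^\gamma\lesssim\delta^{\gamma/(N+1)}$.
\end{lem}

\begin{proof}
Put $\lambda_L:=(D\delta2^{-\alpha L})^{1/(N+1)}$, $L=0,1,\dots$. We claim that at most $NL$ diagonal entries exceed $\lambda_L$. For $L=0$ this holds because $G_{jj}\le\min(1,\delta)\le\lambda_0$.

For $L\ge1$, any set of $NL+1$ indices contains $j_0<\dots<j_N$ with $j_{i+1}-j_i\ge L$. Every $\pi\ne\mathrm{id}$ has $\pi(i)>i$ for some $i$. Hence \eqref{RN} gives $\prod_iG_{j_ij_i}\le D\delta2^{-\alpha L}=\lambda_L^{N+1}$, which proves the claim. Consequently $\sum_jG_{jj}^\gamma\le N\sum_{L\ge0}\lambda_L^\gamma$.
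\end{proof}

\section{Operators of the class $\cQ_N$}\label{crit}

Let $T\in\cQ_N$ and $0<p<\infty$. Denote by $U_t^-$ and $U_t^+$ the sets of $f\in\Msp$ with $\|f\|_{L^p_v}\le1$ that vanish off $(0,t)$ and off $(t,\infty)$, respectively. Put $\Phi_T(t,t):=0$ and
\begin{equation}\label{Phi}
\Phi_T(t,x):=\sup_{f\in U_t^-}Tf(x)\quad(x>t),\qquad\Phi_T(t,x):=\sup_{f\in U_t^+}Tf(x)\quad(x<t).
\end{equation}

These suprema may be taken over countable sets independent of $x$. Indeed, choose countably many functions in $U_t^-$ that are infinite on $(0,t)\cap\{v=0\}$ and dense in $U_t^-$ with respect to $\|\cdot\|_{L^p_v}$. Each $f\in U_t^-$ satisfies $f\le\liminf f_m$ a.e.\ for a sequence of them, and then $Tf\le\liminf Tf_m$ everywhere. The same applies to $U_t^+$. In particular $\Phi_T(t,\cdot)$ is measurable.

Next, $\Phi_T(t,x)$ increases as $t$ approaches $x$. By the Fatou property, $\Phi_T(\tau,x)\uparrow\Phi_T(t,x)$ if $\tau\uparrow t<x$ or $\tau\downarrow t>x$. So for $\Phi=\Phi_T$ the suprema in \eqref{A} may be restricted to rational $t$, and the integrand there is measurable.

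\begin{thm}\label{mainthm}
Let $0<p<\infty$, $0<r\le\infty$, $u,v\in\Msp$ and $T\in\cQ_N$. Then \eqref{main} holds with a finite constant if and only if $A_r(\Phi_T;u)<\infty$. More precisely,
$$
C_T\approx A_r(\Phi_T;u)
$$
with constants depending only on $p,r,N,D$.
\end{thm}

\begin{proof}
Write $\Phi:=\Phi_T$ and $A:=A_r(\Phi;u)$. We have $T\approx T_-+T_+$, where
$$
T_-f(x):=T(f\chi_{(0,x)})(x)=\sup_{t\in\mathbb Q,\,0<t<x}T(f\chi_{(0,t)})(x),\qquad T_+f(x):=T(f\chi_{(x,\infty)})(x).
$$
If $r=\infty$, this gives $Tf(x)\lesssim\sup_{t\in\mathbb Q}\Phi(t,x)$ for $\|f\|_{L^p_v}\le1$, so $C_T\lesssim A$. Also $A\le2C_T$, because the suprema in \eqref{Phi} are countable.

From now on $r<\infty$. The operators $T_-$ and $T_+$ are in $\cQ_N$, and their functions \eqref{Phi} are $\Phi\chi_{\{t<x\}}$ and $\Phi\chi_{\{t>x\}}$. The substitution $x\mapsto1/x$, with the corresponding change of weights, interchanges the two types. We may therefore assume that $T=T_-$, so that $\Phi(t,x)=0$ for $x\le t$.

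For $I=(a,b)$, $0<a<b\le\infty$, put
$$
\beta(I):=\|\chi_I\Phi(a,\cdot)\|_{L^r_u},\qquad\beta(\varnothing):=0,\qquad B:=\sup\|\{\beta(I_i)\}\|_{\ell^s}.
$$
The supremum is over finite families of disjoint intervals, and $s=\infty$ if $p\le r$. In that case $B=A$. If $r<p$, then $\frac sr=\frac sp+1$, and hence
\begin{equation}\label{power}
\Big(\int_a^bh\Big)^{\frac sr}\le\frac sr\int_a^bh(x)\Big(\int_a^xh\Big)^{\frac sp}dx,\qquad h\in\Msp.
\end{equation}
(This is an equality for integrable $h$, and the general case follows by monotone convergence.) Taking $h=\Phi(a,\cdot)^ru$ and summing over the intervals, we see that in all cases
\begin{equation}\label{BA}
B\lesssim A.
\end{equation}

{\it Sufficiency.} By \eqref{BA} it is enough to prove
\begin{equation}\label{CB}
C_T\lesssim B.
\end{equation}
Let $B<\infty$, $\|f\|_{L^p_v}\le1$ and $J:=\int_0^\infty(Tf)^ru>0$. Suppose first that $J<\infty$. Introduce the probability measures
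$$
d\nu:=J^{-1}(Tf)^ru\,dx,\qquad d\mu:=\tfrac13\Big(d\nu+f^pv\,dx+\big(2-\|f\|^p_{L^p_v}\big)e^{-x}dx\Big).
$$
For each $j\ge0$ divide $\Rp$ into $2^j$ consecutive open intervals of $\mu$-measure $2^{-j}$. We call them the dyadic intervals of generation $j$ and disregard the countable set of their endpoints. For such an interval $\Delta$, let $\Delta^+$ be the next interval of the same generation to the right, and let $\Delta^-$ be the union of the two preceding $\Delta$. Missing intervals are replaced by $\varnothing$.

Given $y<x$, consider the first generation in which the positions of the intervals containing $y$ and $x$ differ by more than $1$. They then differ by $2$ or $3$. Hence the sets $\Delta^-$ with $x\in\Delta^+$ cover $(0,x)$ up to a countable set.

We use the Aoki--Rolewicz inequality (see the proof of Lemma 3.10.1 in \cite{BL}): if $\rho(f+g)\le D(\rho(f)+\rho(g))$ for all $f,g$ and $(2D)^\theta\le2$, then $\rho(\sum f_i)^\theta\le2\sum\rho(f_i)^\theta$. For admissible $\rho$ it extends to infinite sums. Fix such a $\theta\in(0,r]$ and put $\gamma:=\theta/r$. Then
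$$
(Tf)^\theta\le2\sum_\Delta\chi_{\Delta^+}\,[T(f\chi_{\Delta^-})]^\theta\quad\text{a.e.}
$$
Divide by $(Tf)^\theta$, which is positive and finite $\nu$-a.e., and integrate with respect to $\nu$. H\"older's inequality and the bound $\nu(\Delta^+)\le3\mu(\Delta)$ give
\begin{equation}\label{one}
1\le6\sum_\Delta\mu(\Delta)c(\Delta)^\gamma=6\int_0^\infty\sum_{j\ge0}c(\Delta_j(t))^\gamma d\mu(t),
\end{equation}
where $\Delta_j(t)$ is the interval of generation $j$ containing $t$ and
$$
c(\Delta):=\frac1{3J\mu(\Delta)}\int_{\Delta^+}[T(f\chi_{\Delta^-})]^ru.
$$

Fix $t$, write $\Delta_j:=\Delta_j(t)$, and consider the matrix
$$
G_{jl}:=\frac{2^j}{3J}\int_{\Delta_j^+}[T(f\chi_{\Delta_l^-})]^ru,\qquad j,l\ge0.
$$
Its diagonal entries are $c(\Delta_j)$. All the sets $\Delta_l^-$ lie to the left of $t$ and all the $\Delta_j^+$ lie to the right. Thus $G\in\cR_N$ by Lemma \ref{calc}(a),(d). The monotonicity of $T$ gives
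$$
G_{jl}\le\tfrac13\,2^j\nu(\Delta_j^+)\le1.
$$
Put $\alpha:=r/p$. Since $\int_{\Delta_l^-}f^pv\le6\cdot2^{-l}$, the definition of $\beta$ gives
$$
G_{jl}\le\frac{2^j}{3J}(6\cdot2^{-l})^\alpha\beta(\Delta_j^+)^r\le\frac{6^\alpha\eta(t)}J\,2^{-\alpha(l-j)},\qquad
\eta(t):=\sup_{j\ge0}2^{j(1-\alpha)}\beta(\Delta_j(t)^+)^r.
$$
Lemma \ref{diag} and \eqref{one} now yield
\begin{equation}\label{Jeta}
J^\kappa\lesssim\int_0^\infty\eta^\kappa d\mu,\qquad\kappa:=\frac\gamma{N+1}<1.
\end{equation}

If $p\le r$, then $\eta\le B^r$, and so $J\lesssim B^r$. Let $r<p$, so that $1-\alpha=r/s$. Given $\lambda>0$, consider the intervals $\Delta^+$ with $\beta(\Delta^+)^s>\lambda^{s/r}\mu(\Delta^+)$, and let $I_i$ be the maximal ones. They are disjoint, whence $\sum_i\mu(I_i)\le B^s\lambda^{-s/r}$. If $\eta(t)>\lambda$, then $t$ lies in some $I_i$ or in its left neighbour of the same generation. Thus
$$
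\mu\{\eta>\lambda\}\le\min\big(1,\,2(B^r/\lambda)^{s/r}\big).
$$
As $\kappa<s/r$, the integral in \eqref{Jeta} is $\lesssim B^{r\kappa}$, and again $J\lesssim B^r$.

It remains to remove the assumption $J<\infty$. For a finite set $\Lambda=\{t_1<\dots<t_m\}\subset\Rp$ put
$$
T_\Lambda g:=\sum_{i<m}\chi_{(t_i,t_{i+1}]}\,T(g\chi_{(0,t_i)})\le Tg.
$$
Let $g=0$ off $(0,t)$. Then $T_\Lambda g=Tg$ on the intervals with $t_i\ge t$, and at most one other interval $(t_i,t_{i+1}]$ meets $(t,\infty)$. So $T_\Lambda\in\cQ_{2N}$ by Lemma \ref{calc}(a),(b), with a constant independent of $\Lambda$. Moreover,
$$
\int_0^\infty(T_\Lambda f)^ru\le\sum_{i<m}\beta((t_i,t_{i+1}))^r<\infty.
$$
The case already proved gives $\|T_\Lambda f\|_{L^r_u}\lesssim B$. When $\Lambda$ increases to the set of positive rationals, $T_\Lambda f\uparrow Tf$. This proves \eqref{CB}.

{\it Necessity.} Let $C_T<\infty$. Since the supremum in \eqref{Phi} is countable, Lemma \ref{trace} gives, for $I=(a,b)$,
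\begin{equation}\label{beta}
\beta(I)\lesssim\sup_{f\in U_a^-}\|\chi_ITf\|_{L^r_u}\le C_T.
\end{equation}
For $p\le r$ this is the required bound $A\lesssim C_T$.

Let $r<p$, and take finitely many disjoint intervals $I_i$ with $\beta_i:=\beta(I_i)>0$. By \eqref{beta}, $\beta_i<\infty$, and there are $f_i$ with $\|f_i\|_{L^p_v}\le1$ and $\|\chi_{I_i}Tf_i\|_{L^r_u}\gtrsim\beta_i$. The function $f:=\max_i\beta_i^{s/p}f_i$ satisfies
$$
\|f\|_{L^p_v}^p\le\sum_i\beta_i^s,\qquad\|Tf\|_{L^r_u}^r\gtrsim\sum_i\beta_i^{\frac{sr}p+r}=\sum_i\beta_i^s.
$$
Hence $B\lesssim C_T$.

To pass from $B$ to $A$ we apply \eqref{CB} to another operator,
$$
Sg(x):=\sup_{0<t<x}\Phi(t,x)\Big(\int_t^xg^p\Big)^{\frac1p}.
$$
Rational $t$ suffice here, so $Sg$ is measurable. The functionals $g\mapsto Sg(x)$ are admissible, and $S=S_-$. If $g=0$ off $(0,\tau)$ and $x>\tau$, then
$$
Sg(x)=\sup_{h\in Y_g}Th(x),\qquad Y_g:=\Big\{\Big(\int_t^\tau g^p\Big)^{\frac1p}f:\ 0<t<\tau,\ f\in U_t^-\Big\}.
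$$
The set $Y_g$ does not depend on $x$, and its elements vanish off $(0,\tau)$. By Lemma \ref{calc}(c), $S\in\cQ_N$. For the same $g$ and $x$ we have $Sg(x)\le\Phi(\tau,x)\|g\|_{L^p}$. So the function \eqref{Phi} for $S$ and the weight $v=1$ is at most $\Phi$, and \eqref{CB} gives
\begin{equation}\label{S}
\|Sg\|_{L^r_u}\lesssim B\|g\|_{L^p},\qquad g\in\Msp.
\end{equation}

Put $\Phi_m:=\min(\Phi,m)$, $u_m:=\min(u,m)\chi_{(0,m)}$ and
$$
H_m(x):=u_m(x)\sup_{0<t<x}\Phi_m(t,x)^r\Big(\int_t^x\Phi_m(t,z)^ru_m(z)dz\Big)^{\frac sp}.
$$
Then $\int H_m<\infty$ and $\int H_m\uparrow A^s$. By \eqref{power},
$$
\Big(\int_t^x\Phi_m(t,z)^ru_m(z)dz\Big)^{\frac sp}\lesssim\Big(\int_t^xH_m\Big)^{\frac rp}.
$$
Therefore $H_m\lesssim u\,[S(H_m^{1/p})]^r$, and \eqref{S} yields $\int H_m\lesssim B^r(\int H_m)^{r/p}$. It follows that $\int H_m\lesssim B^s$. Letting $m\to\infty$, we obtain $A\lesssim B\lesssim C_T$.
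\end{proof}

\begin{rem}
The remaining value $p=\infty$ needs only the monotonicity of $T$, which gives $C_T=\|T(1/v)\|_{L^r_u}$.
\end{rem}

\section{Operators $T_n$}\label{Tn}

Let $0<q_1\le p<\infty$ and $\frac1{s_1}:=\frac1{q_1}-\frac1p$. For an open interval $E\subset\Rp$, possibly empty, put
\begin{equation}\label{Psi1}
\Psi_1(E,x):=\big\|\chi_E\,k_1(x,\cdot)^{\frac1{q_1}}v^{-\frac1p}\big\|_{L^{s_1}}.
\end{equation}
Define successively, with $\Phi_j^E(t,t):=0$,
\begin{equation}\label{rec}
\Phi_j^E(t,y):=\begin{cases}\Psi_j(E\cap(0,t),y),&y>t,\\ \Psi_j(E\cap(t,\infty),y),&y<t,\end{cases}
\qquad\Psi_{j+1}(E,x):=A_{q_{j+1}}\big(\Phi_j^E;k_{j+1}(x,\cdot)\big).
\end{equation}
By induction, $\Psi_j(E,x)$ increases with $E$, is continuous along increasing sequences of intervals, and is Borel in $x$. Indeed, the first two properties allow us to restrict $t$ to the rationals at the next step, and then Tonelli's theorem and monotone convergence apply.

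\begin{thm}\label{iter}
Let $n\ge1$, $0<q_1\le p<\infty$, $0<q_2,\dots,q_n,r\le\infty$, and let $k_1,\dots,k_n$ satisfy \eqref{R}. Then, for all $u,v\in\Msp$,
$$
C_{T_n}\approx A_r\big(\Phi_n^{\Rp};u\big).
$$
\end{thm}

\begin{proof}
We claim that
\begin{equation}\label{ind}
\Psi_j(E,x)\approx\sup\{T_j(f\chi_E)(x):\|f\|_{L^p_v}\le1\},\qquad1\le j\le n.
\end{equation}
For $j=1$ there is equality, by the sharpness of H\"older's inequality. Suppose that \eqref{ind} holds for some $j$. The operator $f\mapsto T_j(f\chi_E)$ belongs to a class $\cQ_N$ by Lemma \ref{comp}, uniformly in $E$. By \eqref{ind}, its function \eqref{Phi} is equivalent to $\Phi_j^E$. The functional \eqref{A} is monotone and homogeneous of degree one in $\Phi$. So Theorem \ref{mainthm} gives
$$
\sup\{\|T_j(f\chi_E)\|_{L^q_w}:\|f\|_{L^p_v}\le1\}\approx A_q(\Phi_j^E;w)
$$
for every $q\in(0,\infty]$, uniformly in the weight $w$. If $j<n$, take $q=q_{j+1}$ and $w=k_{j+1}(x,\cdot)$ to obtain \eqref{ind} for $j+1$. If $j=n$, take $q=r$, $w=u$ and $E=\Rp$.
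\end{proof}

\begin{rem}
Nothing is lost by assuming $q_1\le p$. If $q_1>p$, the supremum in \eqref{ind} for $j=1$ takes only the values $0$ and $\infty$, and the same induction shows that $C_{T_n}\in\{0,\infty\}$.
\end{rem}

\begin{rem}\label{examples}
By Lemma \ref{calc}, the set of kernels satisfying \eqref{R} for some $N$ is closed under sums, positive powers and transposition. It is also closed under multiplication by $a(x)b(y)$, $\chi_{\{y<x\}}$ or $\chi_{\{y>x\}}$. It contains the following kernels.

(i) Kernels such that $k(x,y)\approx\sum_{i=1}^Na_i(x,t)b_i(t,y)$, with $a_i,b_i\ge0$, whenever $t$ lies strictly between $x$ and $y$. This follows from Lemma \ref{calc}(b). It covers \eqref{O} with $N=2$. It also covers $\mathcal O_m^\pm$, whose definition (see \cite{O2}, \cite{OTK}) includes such a relation with $N=m+1$.

(ii) Kernels $|\sum_{i=1}^Na_i(x)b_i(y)|$ with arbitrary complex Borel functions $a_i,b_i$. Every minor of order $N+1$ of the sum vanishes, and its expansion gives \eqref{R} with $D=(N+1)!$. Examples are $|b(x)-b(y)|$, $|\sin(x-y)|$, and the modulus of the Cauchy function of a linear differential equation of order $N$.
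\end{rem}

\begin{rem}
Here is the criterion written out for $1\le p<\infty$ and
$$
Tf(x)=\Big(\int_0^\infty k_2(x,y)\Big(\int_0^yk_1(y,z)f(z)dz\Big)^qdy\Big)^{\frac1q}.
$$
Put $V_{a,\tau}(y):=\|\chi_{(a,\tau)}k_1(y,\cdot)v^{-1/p}\|_{L^{p'}}$. If $p\le q\le\infty$, then
$$
\Psi_2((a,b),x)=\sup_{a<\tau<b}\|\chi_{(\tau,\infty)}V_{a,\tau}\|_{L^q_{k_2(x,\cdot)}}.
$$
If $q<p$, then
$$
\Psi_2((a,b),x)=\bigg(\int_a^\infty k_2(x,y)\sup_{a<\tau<\min(b,y)}V_{a,\tau}(y)^q\Big(\int_\tau^yk_2(x,z)V_{a,\tau}(z)^qdz\Big)^{\frac q{p-q}}dy\bigg)^{\frac{p-q}{pq}}.
$$
In both cases $C_T\approx A_r(\Phi;u)$, where $\Phi(t,x)=\Psi_2((0,t),x)$ for $x>t$ and $\Phi(t,x)=\Psi_2((t,\infty),x)$ for $x<t$. Four of the eight operators of \cite{PS} have this form, and $x\mapsto1/x$ reduces the other four to it.
\end{rem}

\section{Linear operators: necessity of the rank condition}\label{sharp}

Let $1\le p<\infty$ and $Kf(x):=\int_0^\infty k(x,y)f(y)dy$. For any kernel, the function \eqref{Phi} is
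$$
\Phi_K(t,x)=\|\chi_Ek(x,\cdot)v^{-1/p}\|_{L^{p'}},
$$
where $E=(0,t)$ if $x>t$ and $E=(t,\infty)$ if $x<t$.

\begin{thm}\label{converse}
Let $1\le p<\infty$, $0<r<\infty$, and let $k$ be continuous off the diagonal. The quantities $C_K$ and $A_r(\Phi_K;u)$ are equivalent, with constants independent of $u,v\in\Msp$, if and only if $k$ satisfies \eqref{R} for some $N$ and $D$.
\end{thm}

\begin{proof}
{\it Sufficiency} is the case $n=q_1=1$ of Theorem \ref{iter}.

{\it Necessity.} Suppose that \eqref{R} fails for all $N$ and $D$, and fix $m\ge2$. Then there are points $x_1,\dots,x_m$ on one side of some $t$, and $y_1,\dots,y_m$ on the other side, such that the numbers $a_{ij}:=k(x_i,y_j)$ satisfy
$$
\prod_ia_{ii}>m^m\max_{\pi\ne\mathrm{id}}\prod_ia_{i\pi(i)}.
$$
In particular $a_{ii}>0$. The points are distinct, since otherwise a transposition would give the same product.

We rescale this matrix by a standard device (cf.\ \cite{FP}). Assign to each directed edge $i\to j$, $i\ne j$, the number $b_{ij}:=ma_{ij}/a_{ii}$. The product along any cycle is less than $1$. Hence there is a largest product $d_i\in[1,\infty)$ along paths starting at $i$, where the empty path has product $1$. Clearly $b_{ij}d_j\le d_i$. With $e_i:=a_{ii}d_i$, the matrix $(a_{ij}d_j/e_i)$ has unit diagonal, and its other entries are at most $1/m$.

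By continuity there are disjoint intervals $X_i\ni x_i$ and $Y_j\ni y_j$, of a common length $\varepsilon$ and not containing $t$, such that
$$
\frac12\le\frac{k\,d_i}{e_i}\le2\ \text{ on }X_i\times Y_i,\qquad\frac{k\,d_j}{e_i}\le\frac2m\ \text{ on }X_i\times Y_j\quad(i\ne j).
$$
Let $u:=\varepsilon^{-1}e_i^{-r}$ on $X_i$ and $u:=0$ elsewhere. Let $v:=\varepsilon^{p-1}d_j^{-p}$ on $Y_j$ and $v:=\infty$ elsewhere.

Suppose that $\|f\|_{L^p_v}\le1$ and put $\xi_j:=d_j^{-1}\int_{Y_j}f$. Then $\|\xi\|_{\ell^p}\le1$ by H\"older's inequality, and $Kf/e_i\le2\xi_i+\frac2m\sum_j\xi_j$ on $X_i$. Since $\|\cdot\|_{\ell^r}\le m^{1/s}\|\cdot\|_{\ell^p}$ on $\mathbb R^m$, we get $C_K\le4m^{1/s}$.

On the other hand, the function $d_i\varepsilon^{-1}\chi_{Y_i}$ has norm $1$, so $\Phi_K(t,\cdot)\ge e_i/2$ on $X_i$. Using \eqref{power} or its mirror image when $r<p$, we find
$$
A_r(\Phi_K;u)\gtrsim\|\Phi_K(t,\cdot)\|_{L^r_u}\ge\tfrac12m^{1/r},
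$$
with a constant depending only on $p$ and $r$. As $\frac1r>\frac1s$ and $m$ is arbitrary, the ratio $A_r(\Phi_K;u)/C_K$ is unbounded.
\end{proof}

\begin{rem}
Without \eqref{R} the upper estimate for $C_K$ can fail as well. Take $u=v=1$, $1<p=r<\infty$ and $k(x,y)=\omega(x-y)\chi_{\{y<x\}}$, where $\omega(z)=[(2+z)\log(2+z)]^{-1}$. Then $\Phi_K(t,t+z)\lesssim(2+z)^{-1/p}/\log(2+z)$ for $z>0$, so $A_p(\Phi_K;1)<\infty$. However, $C_K=\int_0^\infty\omega=\infty$. We make no claim about criteria of other forms for kernels that violate \eqref{R}.
\end{rem}

\section{$\Gamma^p(v)\to\Gamma^q(u)$ boundedness of the iterated maximal operator}\label{Lor}

Let $M^n$ be the $n$-th iterate of the Hardy--Littlewood maximal operator on $\mathbb R^d$, and let $0<p,q<\infty$. Put $PF(x):=\frac1x\int_0^xF$ and $\|f\|_{\Gamma^p(v)}:=\|Pf^*\|_{L^p_v}$, where $f^*$ is the nonincreasing rearrangement of $f$. For $n=1$, a criterion for all $p,q$ was obtained in \cite{PS} in terms of a function defined implicitly by $u$. We treat every $n$ and need no such function. Let
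$$
V(z):=\int_0^\infty\min(1,z/y)^pv(y)dy,\qquad\varphi(z):=zV(z)^{-\frac1p}.
$$
To exclude trivial cases we assume that $0<V<\infty$. Then $\varphi$ is continuous and nondecreasing, and $\varphi(z)/z$ is nonincreasing.

The first reduction follows \cite{Si} and \cite{PS}. Let $\Omega$ be the cone of finite nonincreasing $F\ge0$ such that $yF(y)$ is nondecreasing, and put
$$
W_pg(y):=\Big(\int_0^\infty\min(1,z/y)^pg(z)^pdz\Big)^{\frac1p}.
$$
Then $\|W_pg\|_{L^p_v}=\|g\|_{L^p_V}$, and $W_pg\in\Omega$ when this norm is finite. By \cite[Lemma 2.3]{Si}, every $F\in\Omega$ is equivalent, with constants depending only on $p$, to the limit of an increasing sequence $W_pg_m$. The functions $Pf^*$ have the same two properties, because $W_1g=Pf^*$ when $f^*(y)=\int_y^\infty g$. Finally, $(Mf)^*\approx Pf^*$ with constants depending on $d$ \cite[Chapter 3, Theorem 3.8]{BS}. Hence
$$
\|M^n\|_{\Gamma^p(v)\to\Gamma^q(u)}\approx\sup_{F\in\Omega,\ \|F\|_{L^p_v}\le1}\|P^nF\|_{L^q_u}\approx\sup_{\|g\|_{L^p_V}\le1}\|Tg\|_{L^q_u},\qquad T:=P^nW_p.
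$$
By Lemma \ref{comp}, $T\in\cQ_{n+1}$. So we only have to compute $\Phi_T$ for the weight $V$.

If $g=0$ off $(t,\infty)$, then $Tg=W_pg=\|g\|_{L^p}$ on $(0,t)$. Therefore
\begin{equation}\label{F1}
\Phi_T(t,x)=\frac{\varphi(t)}t,\qquad x<t.
\end{equation}
Let $x>t$ and $\ell(y):=\log(ex/y)$. The kernel of $P^n$ is $\log^{n-1}(x/y)/((n-1)!\,x)$ for $y<x$, and $W_pg$ is nonincreasing. Thus
$$
Tg(x)\approx\frac1x\int_0^x\ell(y)^{n-1}W_pg(y)dy.
$$

Suppose that $p\le1$. For $z<x$ we have $\int_0^x\ell(y)^{n-1}\min(1,z/y)dy\approx z\ell(z)^n$. Minkowski's inequality in $L^{1/p}$ gives the upper bound, and functions supported in $(z/2,z)$ give the lower bound, in
\begin{equation}\label{F2}
\Phi_T(t,x)\approx\frac1x\sup_{0<z<t}\varphi(z)\log^n\frac{ex}z,\qquad x>t,\ p\le1.
\end{equation}

For $p>1$ we use \cite[Theorem 3.3]{SiSt}: if $\sigma>0$ is nonincreasing, then
$$
\sup_{h\ge0,\ \int h\sigma\le1}\int_0^\infty\Big(\int_0^yh\Big)^{\frac1p}w(y)dy\approx\bigg(\int_0^\infty\Big(\frac1{\sigma(y)}\int_y^\infty w\Big)^{p'-1}w(y)dy\bigg)^{\frac1{p'}}.
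$$
If $g=0$ off $(0,t)$, then
$$
W_pg(y)\approx\frac1y\Big(\int_0^yz^pg(z)^pdz\Big)^{\frac1p}+\chi_{(0,t)}(y)\Big(\int_y^\infty g^p\Big)^{\frac1p}.
$$
Put $\varphi_t(y):=\varphi(\min(y,t))$. Apply the quoted result to the first term, with $\sigma=\varphi_t^{-p}$ and $w=\chi_{(0,x)}\ell^{n-1}/y$. Apply its mirror image to the second, with $\sigma=V$ and $w=\chi_{(0,t)}\ell^{n-1}$. In both cases the restriction on the support does not change the supremum, since mass lying beyond $t$ can be moved to a small left neighbourhood of $t$. We obtain
$$
[x\Phi_T(t,x)]^{p'}\approx\int_0^x\varphi_t^{p'}(\ell^n-1)^{p'-1}\ell^{n-1}\frac{dy}y+\int_0^t\varphi^{p'}\ell^{(n-1)p'}\frac{dy}y.
$$
Now $(n-1)p'\le np'-1$, $\ell^n-1\approx\ell^n$ on $(0,x/2)$, and $\varphi_t(2y)\le2\varphi_t(y)$. Consequently
\begin{equation}\label{F3}
\Phi_T(t,x)\approx\frac1x\bigg(\int_0^x\varphi(\min(y,t))^{p'}\Big(\log\frac{ex}y\Big)^{np'-1}\frac{dy}y\bigg)^{\frac1{p'}},\qquad x>t,\ p>1.
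\end{equation}
Theorem \ref{mainthm} now gives our last result.

\begin{thm}
Let $0<p,q<\infty$, $n\ge1$ and $0<V<\infty$. Let $\Phi$ be given by the right-hand sides of \eqref{F1}--\eqref{F3}. Then
$$
\|M^n\|_{\Gamma^p(v)\to\Gamma^q(u)}\approx A_q(\Phi;u),
$$
with constants depending only on $p,q,n,d$.
\end{thm}

\end{document}
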